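# Sylvester–Gallai Configurations of Subspaces over Division Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take finitely many $a$-dimensional subspaces, any two meeting in $0$, such that the span of any two contains at least $k$ of them. Over the real numbers, the complex numbers or the quaternions they span fewer than $2a(k-1)/(k-2)$ dimensions. For $k=3$ this contains Kelly's solution of Serre's problem, and as $k$ grows it forces the configuration to be almost collinear. We construct a division ring of characteristic zero over which this bound fails for all large $k$. Over this ring, every finite linear space with more than one line is realized by such subspaces spanning exactly $9a/4$ dimensions. The construction uses the same trace computation that proves the bound over the complex numbers.

## 1. Introduction

Let $\mathbb D$ be a division ring. A finite set of points in a projective space over $\mathbb D$ is a *Sylvester–Gallai configuration* (SG configuration) if no line contains exactly two of them. Real SG configurations are collinear. Serre [17] asked whether complex ones are coplanar, and Kelly [10] deduced this from an inequality of Hirzebruch [9]. Elkies, Pretorius and Swanepoel [7] found an elementary proof, and showed that over the quaternions $\mathbb H$ the dimension is at most three.

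A quaternionic point is a two-dimensional complex subspace, so it is natural to replace points by subspaces. This was done by Dvir and Hu [5] and by Dvir, Garg, Oliveira and Solymosi [4], using the method of [6]. The bound in [4] gives the sharp quaternionic result.

**Theorem 1** (Kelly; Dvir–Garg–Oliveira–Solymosi). *SG configurations over $\mathbb C$ and over $\mathbb H$ are coplanar.*

A finite *linear space* $X$ consists of a finite set $P$ of points and a family $\mathcal L$ of subsets, called lines, such that every line has at least two points and any two points $p,q$ lie on exactly one line $pq$. A *realization of $X$ of type $(a,d)$* is a family of $a$-dimensional subspaces $V_p$ ($p\in P$) spanning $\mathbb D^d$ such that, for distinct $p,q$,

$$V_p\cap V_q=0,\qquad\text{and}\qquad V_r\subseteq V_p+V_q\iff r\in pq .$$

An SG configuration is a realization with $a=1$ of a linear space whose lines all have at least three points.

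Theorem 1 is a case of the following inequality. Its proof is a routine adaptation to subspaces of arguments of de Borbon and Panov [1] and of Kroeker and Lund [12], which for points also give Langer's strengthening [15] of Hirzebruch's inequality.

**Theorem 2.** *Let $\mathbb D$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$. Let $X$ have $n\ge2$ points and at least $k\ge3$ points on every line. Then every realization of $X$ of type $(a,d)$ satisfies*

$$\frac da<2+\frac2{k-2}.$$

*More generally, any subspaces $V_p$ ($p\in P$) of a finite-dimensional space satisfy*

$$\dim\sum_pV_p\le\Bigl(2+\frac2{k-2}\Bigr)\frac1n\sum_p\dim V_p+\sum_{\{p,q\}}\Bigl(\dim\sum_{r\in pq}V_r-\dim(V_p+V_q)\Bigr).\tag1$$

For $a=1$ and $k=4$ this says that a non-collinear set has a line with two or three points. That is the consequence of Hirzebruch's inequality which Kelly used.

Finite projective spaces violate Theorem 2, so some hypothesis on $\mathbb D$ is needed. The proofs in [4], [6] and [7] all use an absolute value. One may ask whether characteristic zero is enough, as it is for fields. Our main result is that it is not. In fact, at the ratio $d/a=9/4$ there is no restriction on the incidences at all.

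**Theorem 3.** *There is a division ring $\mathbb D$ of characteristic zero over which every finite linear space with at least two lines has a realization of type $(4m,9m)$ for some $m\ge1$. In this realization the subspaces of any three non-collinear points span $\mathbb D^{9m}$.*

The theorem applies to every finite projective plane, Desarguesian or not. It contradicts the conclusion of Theorem 2 whenever $k\ge10$. Thus Theorem 2 has no proof using only linear algebra that is valid over all division rings of characteristic zero.

The closest earlier result that we know is that of Kühne, Pendavingh and Yashfe [13]. They used the Weyl algebra to obtain a matroid that is representable over a division ring but has no representation by subspaces over a field. The relation $xy-yx=1$, however, holds for suitable large complex matrices up to an error of rank one. Our examples admit no such approximation.

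Call $\mathbb D$ *approximable* if the following holds. Given finitely many matrices over $\mathbb Z\langle x_1,\dots,x_r\rangle$, values of the $x_i$ in $\mathbb D$, and $\varepsilon>0$, one can substitute complex $N\times N$ matrices for the $x_i$, for some $N$, so that each resulting rank, divided by $N$, is within $\varepsilon$ of the rank over $\mathbb D$.

**Corollary.** *The division ring of Theorem 3 is not approximable.*

We do not settle the case $a=1$. In particular, we do not know whether an SG configuration of points over a division ring of characteristic zero must be coplanar.

Section 2 states the tools that we quote. Section 3 proves Theorem 2, since that computation is the model for the main step in Section 4, where we prove Theorem 3 and the Corollary.

## 2. Notation and definitions

Vector spaces are finite-dimensional. Vector spaces over $\mathbb D$ and modules over an algebra are right modules.

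For orthogonal projections $\pi,\pi'$ of $\mathbb C^w$ we write $\pi\le\pi'$ if the range of $\pi$ lies in that of $\pi'$. We always have $\operatorname{tr}\pi\pi'\ge0$.

**Lemma 1.** *Let $U_1,\dots,U_r$ be subspaces of a complex vector space $W$ of dimension $w\geq1$, and let $c_1,\dots,c_r,c$ be non-negative rational numbers. Suppose that*

$$\sum_jc_j\dim(U\cap U_j)\le c\dim U\quad\text{for every subspace }U\subseteq W,\tag2$$

*with equality for $U=W$. Then there are orthogonal projections $\pi_j$ of $\mathbb C^w$, of rank $\dim U_j$, such that $\pi_i\le\pi_j$ whenever $U_i\subseteq U_j$, and $\sum_jc_j\pi_j=cI$.*

*Proof.* Suppose first that (2) is strict for all $U\ne0,W$. The Kempf–Ness theorem for weighted subspaces [11, 18] then says that $W$ has a Hermitian inner product for which the orthogonal projections onto the $U_j$ satisfy $\sum c_j\pi_j=cI$.

Otherwise some $U\neq0,W$ gives equality. The subspaces $U\cap U_j$ of $U$ satisfy the hypothesis with the same constants, and so do the images of the $U_j$ in $W/U$. Apply induction on $w$ to both and take orthogonal direct sums. ∎

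Let $A$ be a finite-dimensional $\mathbb C$-algebra. By a *rank function* we mean an assignment of a non-negative integer $\rho(M)$ to each finite-dimensional $A$-module $M$ such that $\rho(A)>0$,

$$\rho(M\oplus M')=\rho(M)+\rho(M'),\tag3$$

and

$$\rho(M'')\le\rho(M)\le\rho(M')+\rho(M'')\quad\text{if }M'\to M\to M''\to0\text{ is exact}.\tag4$$

Then $\rho/\rho(A)$ is a Sylvester module rank function with bounded denominators. By a theorem of Schofield [16, Theorem 7.12], such a function on an algebra over a field is induced by a homomorphism to a simple artinian ring. Explicitly:

**Lemma 2** (Schofield). *For every rank function $\rho$ there are a division ring $\mathbb D$, a unital homomorphism $A\to M_h(\mathbb D)$ and a rational number $m>0$ such that*

$$\dim_{\mathbb D}(M\otimes_A\mathbb D^h)=m\,\rho(M)\quad\text{for all }M.$$

Since $A$ contains $\mathbb Q$, this $\mathbb D$ has characteristic zero.

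We also use the fact that any countable family of division rings of characteristic zero embeds in a single one [3, §5.3].

## 3. Proof of Theorem 2

Complexifying a real space preserves all dimensions, and regarding a quaternionic space as a complex one doubles them. So we may take $\mathbb D=\mathbb C$. Put

$$V=\sum_pV_p,\qquad V_\ell=\sum_{p\in\ell}V_p,\qquad\kappa=\frac{k-2}{2(k-1)}.$$

**Lemma 3.** *If $V\ne0$ and $V_{pq}=V_p+V_q$ for all distinct $p,q$, then $\kappa n\dim V<\sum_p\dim V_p$.*

The lemma gives the first assertion of the theorem at once. For the second, choose a complement of $V_p+V_q$ in $V_{pq}$ for each pair, and let $Z$ be the sum of these complements. Then $\dim Z$ is at most the last sum in (1). Unless $Z=V$, the images of the $V_p$ in $V/Z$ satisfy the hypothesis of the lemma. In either case (1) follows.

*Proof of Lemma 3.* For a non-zero quotient $W$ of $V$, write $W_p$ and $W_\ell$ for the images of $V_p$ and $V_\ell$, and put $t=\sum_p\dim W_p>0$. Choose $W$ so that $c=t/\dim W$ is minimal. Comparing $W$ with its own quotients shows that (2) holds when each $W_p$ has weight $1$ and each $W_\ell$ has weight $0$. Lemma 1 gives projections with $\sum_p\pi_p=cI$, and with $\pi_p\le\pi_\ell$ for $p\in\ell$.

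Let $\ell$ have $r$ points, and put $t_\ell=\sum_{p\in\ell}\dim W_p$. The two smallest of these $W_p$ span $W_\ell$. Hence $\sum_{p\in\ell}\pi_p$ has trace $t_\ell$ and rank at most $2t_\ell/r$. By the Cauchy–Schwarz inequality its square has trace at least $rt_\ell/2$, so

$$\sum_{\substack{p,q\in\ell\\p\ne q}}\operatorname{tr}\pi_p\pi_q\ge\frac{r-2}2\,t_\ell\ge\kappa(r-1)t_\ell .$$

Summing over all lines gives $(c-1)t\ge\kappa(n-1)t$. Therefore $c>\kappa n$. On the other hand, $c\le\sum_p\dim V_p/\dim V$ by minimality. ∎

This proves Theorem 2. ∎

## 4. Proof of Theorem 3

By the last remark of Section 2 and extension of scalars, it is enough to find a division ring for each linear space $X=(P,\mathcal L)$ separately. We shall construct a rank function that prescribes the required dimensions, and then apply Lemma 2.

Order $P\cup\mathcal L$ by incidence and adjoin a largest element $\top$. Let $A$ be the incidence algebra of this poset over $\mathbb C$. An $A$-module $M$ consists of complex vector spaces $M_\top$, $M_\ell$, $M_p$ and linear maps

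$$M_\top\to M_\ell\to M_p\qquad(p\in\ell)$$

whose composite does not depend on $\ell$.

Let $F_x$ be the module with $\mathbb C$ at every $y\le x$, zero elsewhere, and identity maps between the non-zero spaces. Then $A=\bigoplus_xF_x$. Writing $F=F_\top$, we have $F_p\subset F_\ell\subset F$ for $p\in\ell$. A homomorphism $F\to M$ amounts to a vector $v\in M_\top$, and it vanishes on $F_x$ exactly when $v$ maps to $0$ in $M_x$.

For a module $M$ put

$$w=\dim M_\top,\qquad i_x=w-\dim M_x,\qquad e=\sum_\ell i_\ell,\qquad s=\sum_p\Bigl(\sum_{\ell\ni p}i_\ell-i_p\Bigr),$$

and define

$$\mu(M)=3w-2e,\qquad\theta(M)=9w-8e+4s .$$

Both functions are integer-valued and additive on short exact sequences. The function $\theta$ records the dimensions we want:

$$\theta(F)=9,\qquad\theta(F/F_p)=5,\qquad\theta(F/F_\ell)=1 .$$

But $\theta$ can be negative, so it is not a rank function. We use $\mu$ to correct it.

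Call a module *light* if all its submodules have $\mu\ge0$, and *heavy* if all its non-zero quotients have $\mu<0$. The zero module, and no other, is both. Submodules of light modules are light, and quotients of heavy modules are heavy. By additivity of $\mu$, both classes are closed under extensions.

Every $M$ has a heavy submodule $tM$ with $M/tM$ light: among the submodules that minimize $\mu$, take one of least dimension.

A module with $w=0$ has $\mu\ge0$. The modules $F$, $F/F_p$ and $F/F_\ell$ have $\mu=3,3,1$ respectively, and their proper submodules have $w=0$. So they are light.

Call a homomorphism $M\to Q$ *admissible* if $Q$ is light and the cokernel is heavy. Define

$$\rho(M)=\sup\{\theta(Q):\text{there is an admissible homomorphism }M\to Q\}.$$

Taking $Q=0$ shows that $\rho(M)\ge0$.

This definition is modelled on Bridgeland's tilting construction for sheaves on surfaces [2] and on the Chern degree functions of Lahoz and Rojas [14]. If $Q$ ranged over the quotients of $M$ instead, one would obtain the tropical $F$-polynomials of Fei [8]. Lemma 6 below plays the part of Bogomolov's inequality.

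**Lemma 4.** *The function $\rho$ satisfies (3) and (4).*

**Lemma 5.** *For all distinct points $p,q$ and all lines $\ell$:*

1. *$\rho(F)=9$, $\rho(F_\ell)\le8$, $\rho(F_p)\le4$ and $\rho(F/F_\ell)\ge1$;*
2. *$\rho(F/(F_p+F_q))\le1$;*
3. *$\rho(F/(F_\ell+F_p))=0$ if $p\notin\ell$.*

These two lemmas imply the theorem. By part 1 of Lemma 5, $0<\rho(A)<\infty$. Every module is a quotient of some $A^j$, so $\rho$ is finite and is a rank function. Apply Lemma 2. Put $V=F\otimes_A\mathbb D^h$, and let $V_x$ be the image of $F_x\otimes_A\mathbb D^h$ in $V$. Then $V_p\subseteq V_\ell$ for $p\in\ell$. Since the tensor product is right exact,

$$\dim V=9m,\qquad\dim V_p\le4m,\qquad\dim V_\ell\le8m,\qquad\dim(V_p+V_q)\ge8m .$$

It follows that $\dim V_p=4m$, that $V_p\cap V_q=0$, and that $V_p+V_q=V_{pq}$. As $4m$ and $9m$ are integers, so is $m$. Finally, part 3 gives $V_\ell+V_p=V$ for $p\notin\ell$, and in particular $V_p\not\subseteq V_\ell$. This is the required realization.

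*Proof of Lemma 4.* Let $M'\xrightarrow{g}M\to M''\to0$ be exact. An admissible map from $M''$ composes to an admissible map from $M$, so $\rho(M'')\le\rho(M)$.

Now let $f\colon M\to Q$ be admissible, and let $Q'\subseteq Q$ be the preimage of $t(Q/fg(M'))$. Then $Q'$ is light and $M'\to Q'$ has heavy cokernel. Also $Q/Q'$ is light, and the cokernel of the induced map $M''\to Q/Q'$ is a quotient of $\operatorname{coker}f$, hence heavy. Thus

$$\theta(Q)=\theta(Q')+\theta(Q/Q')\le\rho(M')+\rho(M'').$$

This proves (4), and with it the inequality $\le$ in (3). The reverse inequality holds because a direct sum of admissible maps is admissible. ∎

For Lemma 5 we need upper bounds on $\theta(Q)$. They come from the following lemma, which is the only place where the linear space axiom enters the construction of $\rho$.

**Lemma 6.** *Let $F\to Q$ be admissible with $Q\ne0$, and let $v\in W=Q_\top$ be the corresponding vector. Put $\mu=\mu(Q)$ and $K_x=\ker(W\to Q_x)$. Then $v\neq0$, and there are orthogonal projections $\pi_0,\pi_\ell,\pi_p$ of $\mathbb C^w$ with the following properties. They have the ranks of the subspaces $\mathbb Cv,K_\ell,K_p$, and satisfy all inclusions that hold among these subspaces. Moreover,*

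$$\sum_\ell\pi_\ell=\frac32I-\frac\mu2\pi_0,\tag5$$

*and the Hermitian operators $H_p=\sum_{\ell\ni p}\pi_\ell-\pi_p$ satisfy*

$$\theta(Q)+4\sum_p\operatorname{tr}H_p^2\le\mu^2 .\tag6$$

*Proof.* If $v=0$, then $Q$ is both light and heavy, hence zero. So $v\neq0$.

For a subspace $U\subseteq W$ let $Q^U$ be the submodule generated by $U$. Its space at $\ell$ is $U/(U\cap K_\ell)$, so

$$\mu(Q^U)=3\dim U-2\sum_\ell\dim(U\cap K_\ell).$$

If $v\in U$, then $Q/Q^U$ is a quotient of the cokernel of $F\to Q$, and is therefore heavy. For $U=W$ this quotient has $w=0$, hence $\mu\ge0$, so it is zero. Thus $Q=Q^W$, and $i_x=\dim K_x$ for all $x$.

Since $Q$ is light, $\mu(Q^U)\ge0$ for all $U$, and in particular $\mu\ge0$. If $v\in U$, then heaviness of $Q/Q^U$ gives $\mu(Q^U)\ge\mu$. Together these say that

$$\sum_\ell\dim(U\cap K_\ell)+\frac\mu2\dim(U\cap\mathbb Cv)\le\frac32\dim U,$$

with equality for $U=W$. Apply Lemma 1, giving the $K_p$ weight $0$. This yields the projections and (5).

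For $p\in\ell$ we have $K_\ell\subseteq K_p$, so $\pi_\ell\pi_p=\pi_\ell$. Expanding the square gives

$$\operatorname{tr}H_p^2+\operatorname{tr}H_p=\sum_{\substack{\ell,\ell'\ni p\\\ell\ne\ell'}}\operatorname{tr}\pi_\ell\pi_{\ell'} .$$

Also $\sum_p\operatorname{tr}H_p=s$. Two distinct lines have at most one common point, and every $\operatorname{tr}\pi_\ell\pi_{\ell'}$ is non-negative. So summing over $p$ and using (5) gives

$$s+\sum_p\operatorname{tr}H_p^2\le\operatorname{tr}\Bigl(\sum_\ell\pi_\ell\Bigr)^2-e=\frac{9w-6\mu+\mu^2}4-e .$$

Therefore

$$\theta(Q)+4\sum_p\operatorname{tr}H_p^2\le18w-12e-6\mu+\mu^2=\mu^2 .\qquad∎$$

*Proof of Lemma 5.* Whenever $F\to Q\ne0$ is admissible, we use the notation of Lemma 6 and let $u$ be a unit vector in the range of $\pi_0$. By (5),

$$\sum_\ell\|\pi_\ell u\|^2=\frac{3-\mu}2 .\tag7$$

Hence $\mu\in\{0,1,2,3\}$.

*Part 1.* By (6), $\rho(F)\le9$. The identity map of a light module is admissible, so $\rho(F)\ge9$ and $\rho(F/F_\ell)\ge1$.

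Let $x$ be a point or a line, and let $f\colon F_x\to Q$ be admissible. Form the pushout

$$Q'=(Q\oplus F)/\{(f(z),-z):z\in F_x\}.$$

It contains $Q$ with quotient $F/F_x$, so it is light. The map $F\to Q'$ has the same cokernel as $f$, so it is admissible. Hence $\theta(Q)+\theta(F/F_x)\le9$. This gives $\rho(F_p)\le4$ and $\rho(F_\ell)\le8$.

*Part 2.* An admissible map from $F/(F_p+F_q)$ to $Q\ne0$ is an admissible map from $F$ with $v\in K_p\cap K_q$. Then $\pi_pu=u$, so (7) gives

$$\langle H_pu,u\rangle\le\frac{1-\mu}2,$$

and the same holds for $q$. We show that $\theta(Q)\le1$.

- If $\mu\le1$, this is immediate from (6).
- If $\mu=3$, then $\operatorname{tr}H_p^2\ge1$ and $\operatorname{tr}H_q^2\ge1$. So $\theta(Q)\le9-8=1$.
- If $\mu=2$, then $\operatorname{tr}H_p^2\ge\frac14$, with equality only if $H_p=-\frac12\pi_0$. Equality is impossible because $\operatorname{tr}H_p$ is an integer. The same holds for $q$. So $\theta(Q)<4-2=2$, and $\theta(Q)$ is an integer.

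*Part 3.* Now $v\in K_\ell\cap K_p$ with $p\notin\ell$. Since $\pi_\ell u=u$, equation (7) gives $\mu\le1$. If $\mu=0$, then $\theta(Q)\le0$ by (6). If $\mu=1$, then (7) forces $\pi_{\ell'}u=0$ for every $\ell'\ne\ell$. Hence $H_pu=-u$, and $\theta(Q)\le1-4<0$. ∎

This proves Theorem 3. ∎

*Proof of the Corollary.* Let $X$ be the projective plane over the field with $11$ elements, so that $k=12$. Take its realization from Theorem 3, and write each $V_p$ as the column space of a $9m\times4m$ matrix $Y_p$. Regard the entries of the $Y_p$ as values of distinct variables. Each dimension in (1) is the rank of a matrix formed by placing some of the $Y_p$ side by side.

After any substitution of complex $N\times N$ matrices for the variables, these ranks satisfy (1). The inequality is linear and homogeneous, so if $\mathbb D$ were approximable it would hold over $\mathbb D$ as well. It would then read $9m\le\frac{11}5\cdot4m$, which is false. ∎

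The ratio $9/4$ in Theorem 3 cannot be replaced by $3$, because the Fano plane has no realization of type $(a,3a)$ in characteristic zero. That obstruction is a small dense configuration, and there are linear spaces with arbitrarily long lines that avoid it. Can such a space be realized by points, that is, with type $(1,3)$, over a division ring of characteristic zero?
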